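\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Twin-width of graphs with few crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximum twin-width of a $k$-planar graph is $\Theta(\sqrt{k\log k})$.
On a surface of Euler genus $g$, we obtain the upper bound $O(\sqrt{k(g+\log k)})$,
which is tight whenever $g\le k^{1/4}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Twin-width was defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BonKTW22},
who showed that it is bounded on many classes of graphs, including all proper minor-closed classes.
The bounds given by their general theorems are very large,
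and much effort has since gone into finding the true values for classes defined by topological constraints.

For planar graphs, this task is nearly complete.
A series of upper bounds~\cite{BonKW22,JacP22,BekLHK22,Hli22}
led to the bound of $8$ by Hlin\v{e}n\'y and Jedelsk\'y~\cite{HliJ22},
and Kr\'al' and Lamaison~\cite{KraL22} found a planar graph with twin-width $7$;
it is announced in~\cite{HliJ22} that $7$ is the maximum.
The two standard ways to go beyond planarity are to change the surface and to allow crossings.
The first is understood:
Kr\'al', Pek\'arkov\'a and \v{S}torgel~\cite{KraPS23} proved that
the maximum twin-width of a graph of Euler genus $g$ is $\Theta(\sqrt{g})$.
Much less has been known about $k$-planar graphs,
i.e., graphs that can be drawn in the plane with at most $k$ crossings on each edge.
The twin-width of $1$-planar graphs is at most $16$~\cite{HliJ22},
but the best general upper bound that we are aware of is $2^{O(k)}$,
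due to Bonnet, Kwon and Wood~\cite{BonKW22}.
In the other direction,
there are $n$-vertex graphs with twin-width $\Omega(n)$~\cite{AhnHKO22}, and they give a lower bound of $\Omega(\sqrt{k})$.

In this paper, we show that the maximum twin-width of a $k$-planar graph is
\[\Theta\left(\sqrt{k\log k}\right),\]
so neither of the two bounds has the right order.
More generally (Theorem~\ref{thm:main}),
every graph drawn on a surface of Euler genus $g$ with at most $k\ge 2$ crossings on each edge
has twin-width $O(\sqrt{k(g+\log k)})$, and this is tight for all $g\le k^{1/4}$.
For fixed $k$, we recover the order of the bound from~\cite{KraPS23}.

Our arguments use several earlier ideas.
The upper bound is based on the tripod decomposition of Dujmovi\'c et al.~\cite{DujJMMUW20},
which builds on~\cite{PilS21}.
We contract its regions layer by layer as in~\cite{BonKW22,JacP22,Hli22},
group vertices according to their degrees as in~\cite{AhnHKO22}, and
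cut the surface into $O(g+1)$ simple regions as in~\cite{KraPS23}.
The main difficulty is that the edges at a single vertex may reach many contracted regions.
To overcome it, we keep each new tripod away from the boundary of its region except at three places,
which is in the spirit of the blocking partitions of~\cite{DisHSW24},
and we order the regions by a variant of the weighted majority rule~\cite{LitW94}.
In the lower bound,
the idea of joining a few extra vertices to a deep tree-like graph comes from Bonnet and D\'epr\'es~\cite{BonD23}.

\section{Notation}
\label{sec:notation}

All graphs are finite and simple, $\log$ is the binary logarithm, and
all constants hidden in the asymptotic notation are absolute.
In a \emph{drawing} of a graph,
no edge passes through a vertex or crosses itself, and no three edges cross at the same point.
A graph is \emph{$(g,k)$-planar}
if it has a drawing on a surface of Euler genus at most $g$ with at most $k$ crossings on each edge.
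So, the $k$-planar graphs are the $(0,k)$-planar graphs.

We use the definition of twin-width in terms of partitions.
Two distinct parts of a partition of $V(G)$ are \emph{red neighbors}
if there is both an edge and a non-edge between them, and
the \emph{red degree} of a part is the number of its red neighbors.
A part is \emph{trivial} if it consists of one vertex;
two trivial parts are never red neighbors.
A \emph{contraction} replaces two parts with their union.
The \emph{twin-width} of $G$ is the least $d$ such that
the partition into trivial parts can be turned into a single part by contractions
while all red degrees stay at most $d$.

The \emph{cutwidth} of a graph is the least $w$ such that its vertices can be ordered
with at most $w$ edges leaving each initial segment.
In a rooted forest, each node counts as its own ancestor and descendant, and roots have no siblings.

We will need two standard topological facts.
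The first is Sperner's Lemma in the form used in~\cite{DujJMMUW20}, and
the second is the tree-cotree decomposition, see~\cite{Epp03}.

\begin{proposition}
\label{prop:sperner}
Suppose that the boundary cycle of a triangulated disc is partitioned into non-empty paths $Q_1$, $Q_2$ and $Q_3$.
If the vertices of the disc are colored with $1$, $2$ and $3$ so that all vertices of $Q_i$ have color $i$,
then some triangular face of the disc has vertices of all three colors.
\end{proposition}

\begin{proposition}
\label{prop:cotree}
Let $T$ be a rooted spanning tree of a triangulation of a surface of Euler genus $g>0$.
There is a set $X$ of $g$ edges not in $T$ such that
the subgraph formed by $X$ and the paths of $T$ from the ends of the edges of $X$ to the root
has a single face, and this face is an open disc.
\end{proposition}

\section{Decomposition and analysis}
\label{sec:main}

We first decompose a drawing into nested regions,
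then turn the decomposition into a sequence of contractions, and
finally construct graphs that match the resulting bound.

\subsection{Decomposition}
\label{subsec:decomp}

In this subsection and the next one,
$G$ is a fixed graph drawn on a surface of Euler genus $g$ with at most $k\ge 2$ crossings on each edge.
Place a new vertex at each crossing, subdivide each resulting edge twice, and
add vertices and edges inside the faces to obtain a triangulation $\Pi$ of the surface.
We replace $k$ with $3k+2$, which does not affect the bound that we are proving.
Each edge $e$ of $G$ then corresponds to a path $P_e$ of $\Pi$ with the same ends such that
\begin{itemize}
\item $P_e$ has at least one and at most $k$ inner vertices, none of which belongs to $G$, and
\item each vertex of $V(\Pi)\setminus V(G)$ lies on at most two of the paths $P_e$.
\end{itemize}

An edge of $\Pi$ is given length $k$ if it is incident with a vertex of $G$, and length one otherwise.
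\emph{All lengths and distances refer to this metric on $\Pi$.}
In particular, each path $P_e$ has length at most $3k$.
Fix a vertex $r$ of $\Pi$ and a shortest path tree $T$ rooted at $r$.
The \emph{level} $\ell(x)$ of a vertex $x$ is its distance from $r$.
A path is \emph{vertical} if it is a subpath of a path of $T$ starting at $r$, and
it is \emph{short} if its length is at most $14k$.
If a path is vertical or short and $J$ is an interval of length $O(k)$,
then the vertices of the path with level in $J$ lie on a subpath of length $O(k)$.
This implies the following.
\begin{itemize}
\item[($*$)] A vertical or short path has $O(k)$ vertices with level in $J$.
Only $O(1)$ of them belong to $G$, and all of them can be split into $O(1)$ sets of diameter at most $k$.
\end{itemize}

We next cut $\Pi$ to obtain a triangulated disc $\Delta$.
If $g=0$, we remove a face incident with $r$.
If $g>0$, we cut along the subgraph from Proposition~\ref{prop:cotree}.
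The inner vertices of $\Delta$ are identified with the corresponding vertices of $\Pi$,
while a vertex of $\Pi$ may have several copies on the boundary of $\Delta$.
Copies inherit levels, and copies of vertical paths are called vertical.
The boundary of $\Delta$ can be partitioned into at most $4g+3$ vertical paths.
This is clear if $g=0$.
If $g>0$, the $2g$ copies of the edges of $X$ split the boundary into $2g$ walks in $T$.
These walks can turn back only at $r$,
since no other vertex has degree one in the subgraph that we cut along.
So, each of them consists of at most two vertical paths.

For a cycle $C$ of $\Delta$,
let $I(C)$ be the set of vertices strictly inside $C$, and
let $\partial C$ be the set of vertices of $\Pi$ that have a copy on $C$.
The sets $I(C)$ and $\partial C$ are disjoint, $r\not\in I(C)$, and
every neighbor in $\Pi$ of a vertex of $I(C)$ belongs to $I(C)\cup\partial C$.

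We now describe how to \emph{split} a cycle $C$; this is the tripod construction from~\cite{DujJMMUW20}.
Suppose that $C$ is partitioned into three non-empty paths $Q_1$, $Q_2$ and $Q_3$, called \emph{arcs}, and that
each vertex of $I(C)$ points to one of its neighbors so that following the pointers always leads to $C$.
Color each vertex on or inside $C$ with the index of the arc to which it leads.
By Proposition~\ref{prop:sperner}, there is a face $z_1z_2z_3$ inside $C$ such that $z_i$ has color $i$.
The \emph{leg} $L_i$ is the path traced from $z_i$ before $C$ is reached, and
the \emph{foot} $f_i\in Q_i$ is the vertex where $C$ is reached.
If $z_i$ lies on $C$, then $L_i$ is empty and $f_i=z_i$.
The legs are disjoint, and we write $Y(C)$ for the set of their vertices.

For $i\not=j$, consider the subpath of $C$ between $f_i$ and $f_j$ that avoids the third foot.
Together with $L_i$, $L_j$, the edges joining these legs to their feet, and the edge $z_iz_j$,
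it forms a cycle or degenerates to a single edge.
Those of the at most three cycles that have a vertex inside are the \emph{children} of $C$.
Observe that
\begin{itemize}
\item $I(C)$ is the disjoint union of $Y(C)$ and the sets $I(D)$ for the children $D$ of $C$,
\item each child consists of subpaths of two arcs and of two legs, and it encloses fewer faces than $C$, and
\item a subpath of $C$ that contains no foot meets at most one child.
\end{itemize}

The first lemma reduces $\Delta$ to a small number of regions with simple boundaries.

\begin{lemma}
\label{lm:roots}
There are $O(g+1)$ cycles of $\Delta$ with disjoint interiors such that
each of them can be partitioned into at most ten vertical paths, and
the set $Z$ of the vertices of $\Pi$ that are inside none of them is covered by $O(g+1)$ vertical paths.
\end{lemma}

\begin{proof}
Start with the boundary of $\Delta$.
As long as one of the current cycles consists of $m>10$ vertical paths,
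group these paths into three arcs with at most $\lceil m/3\rceil$ paths each,
let each vertex inside point to its parent in $T$, and replace the cycle with its children.
The legs are vertical.
Hence, each child consists of at most $2\lceil m/3\rceil+2<m$ vertical paths, and
the children consist of at most $m+9$ vertical paths in total.
It follows that the sum of $\max\{m-10,0\}$ over the current cycles decreases:
use the second bound if at least two children have more than ten paths, and the first bound otherwise.
So, there are at most $4g$ steps.
The set $Z$ is covered by the boundary of $\Delta$ and by the legs created in these steps.
\end{proof}

The cycles from Lemma~\ref{lm:roots} are the \emph{roots} of a forest,
whose \emph{nodes} are obtained by repeated splitting.
Note that $\partial C\subseteq Z$ for each root $C$.
Each node comes with a partition into three arcs, and
each arc is partitioned into at most four paths, which we call \emph{pieces}.
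The pieces of a root are its at most ten vertical paths (we cut them further if there are fewer than three);
we also refer to them as the \emph{initial strands} of the root.

A node $C$ is split using the following pointers.
A vertex of $I(C)$ at distance more than $14k$ from $\partial C$ points to its parent in $T$.
Any other vertex of $I(C)$ points to the next vertex on a shortest path to $\partial C$.
Each leg is therefore a concatenation of two possibly empty paths, which we call \emph{strands of $C$}:
\begin{itemize}
\item a \emph{vertical strand}, whose vertices are at distance more than $14k$ from $\partial C$, and
\item a \emph{short strand}, which is a short path whose vertices are within distance $14k$ of the foot.
\end{itemize}
The arcs of a child are the two subpaths of the arcs of $C$ and the union of the two legs.
If both legs are empty, we cut one of the other two arcs in two.
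The pieces of the child are inherited from the pieces and the strands of $C$, and so each arc again has at most four pieces.
Every piece of a node is a subpath of an initial strand or of a strand of a proper ancestor of the node.

We say that an edge $e$ of $G$ \emph{enters} a node $C$ \emph{at} its end $u$
if $u\in I(C)$ and some inner vertex of $P_e$ is not in $I(C)$.
In this case, some inner vertex of $P_e$ belongs to $\partial C$, and
$e$ also enters at $u$ every descendant $D$ of $C$ with $u\in I(D)$.
If an edge $uv$ with $u\in I(C)$ and $v\not\in I(C)$ does not enter $C$ at $u$, then $v\in\partial C$.

\begin{lemma}
\label{lm:enter}
Let $C$ be a node and $J$ an interval of length $O(k)$.
The set $\partial C\cup Y(C)$ contains $O(1)$ vertices of $G$ with level in $J$.
There are $O(k)$ pairs $(e,u)$ such that $e$ enters $C$ at $u$ and $\ell(u)\in J$, and
the vertices $u$ in these pairs can be split into $O(1)$ sets of diameter at most $7k$.
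\end{lemma}

\begin{proof}
The set $\partial C\cup Y(C)$ is covered by at most $18$ vertical or short paths,
so the first claim follows from ($*$).
For each pair $(e,u)$, choose an inner vertex of $P_e$ in $\partial C$.
It is within distance $3k$ of $u$, and each vertex is chosen for at most four pairs.
The remaining claims follow by applying ($*$) to the interval $J$ extended by $3k$ in both directions.
\end{proof}

Let $u$ be a vertex of $G$.
A node $C$ \emph{branches} at $u$
if $u$ is inside a child of $C$ and some vertex within distance $7k$ of $u$ is inside another child of $C$.
A node $C$ is \emph{critical} for $u$
if the level of a foot of $C$ or of an end of a piece of $C$ differs from $\ell(u)$ by at most $21k$.
The next lemma is the reason for our choice of the pointers.

\begin{lemma}
\label{lm:branch}
For each vertex $u$ of $G$, at most eleven nodes branch at $u$ and are not critical for $u$.
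\end{lemma}

\begin{proof}
We may assume that $u\not\in Z$.
Let $C_0,\ldots,C_p$ be the nodes that have $u$ inside, listed from the root, and
let $N$ be the set of vertices of $\Pi$ within distance $7k$ of $u$.
The set $N$ induces a connected subgraph of $\Pi$.
Let $b$ be the largest index such that $N\subseteq I(C_b)$, and set $b=-1$ if there is none.
Call the strands of $C_b$ \emph{primary} if $b\ge 0$, and call the initial strands of $C_0$ primary if $b=-1$.
There are at most ten primary strands.

If $j>b$, then $N$ meets $\partial C_j$, and so $N$ avoids the vertical strands of $C_j$.
If $b\ge 0$, then $N$ avoids the initial strands and the strands of $C_j$ for $j<b$.
Hence, among the initial strands of $C_0$ and the vertical strands of $C_0,\ldots,C_p$,
only primary strands can contain a copy of a vertex of $N$.

For $j>b$, let $\Phi_j$ be the set of primary strands that
have a vertex which lies on $C_j$ and is a copy of a vertex of $N$.
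Since $Y(C_j)$ is disjoint from the primary strands, we have $\Phi_{j+1}\subseteq\Phi_j$.
No node $C_j$ with $j<b$ branches at $u$.
So, it is enough to show that $\Phi_{j+1}\not=\Phi_j$
whenever $j>b$ and $C_j$ branches at $u$ and is not critical for $u$.

Let $D\not=C_{j+1}$ be a child of such a node $C_j$ with a vertex of $N$ inside.
As $N$ is connected and $u\not\in I(D)$, some vertex $z$ of the cycle $D$ is a copy of a vertex of $N$.
If $z$ were in $Y(C_j)$, it would lie on a short strand, and the corresponding foot would make $C_j$ critical.
Hence, $z$ lies on a piece $R$ of $C_j$.
The piece $R$ is not contained in a short strand, as otherwise its ends would make $C_j$ critical.
It follows that $R$ is a subpath of a primary strand $S$, that $S$ is a vertical path, and that $S\in\Phi_j$.

Let $S'$ be the subpath of $S$ formed by the vertices whose level differs from $\ell(u)$ by at most $7k$.
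Since $C_j$ is not critical, $S'$ contains no end of $R$ and no foot of $C_j$.
As $z$ lies on both $S'$ and $R$, the path $S'$ is a subpath of $R$.
Thus, $S'$ meets only one child of $C_j$, namely $D$.
All vertices of $S$ that are copies of vertices of $N$ lie on $S'$, and we conclude that $S\not\in\Phi_{j+1}$.
\end{proof}

We deal with the critical nodes by ordering the children of each node suitably.

\begin{lemma}
\label{lm:order}
The children of the nodes can be ordered so that the following holds for each edge $e$ of $G$ and each end $u$ of $e$.
There are only $O(\log k)$ nodes $C$ such that
$e$ enters $C$ at $u$, $C$ branches at $u$, and $u$ is not inside the first child of $C$.
\end{lemma}

\begin{proof}
Say that a pair $(e,u)$ is \emph{marked} at $C$ if $e$ enters $C$ at $u$ and $C$ is critical for $u$.
A node has at most $27$ feet and ends of pieces.
So, Lemma~\ref{lm:enter} yields a number $M=O(k)$ such that at most $M$ pairs are marked at any node.

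We choose the orders starting from the roots.
For $u\in I(C)$, let $n_C(e,u)$ be the number of proper ancestors $C'$ of $C$ such that
$(e,u)$ is marked at $C'$ and $u$ is not inside the first child of $C'$.
Give the pair $(e,u)$ the value $(3/2)^{n_C(e,u)}-1$ at $C$, and
let $W(C)$ be the total value at $C$ of the pairs with $u\in I(C)$.
As the first child of $C$, choose a child $D$ that maximizes the total value at $C$ of the pairs with $u\in I(D)$.
Order the other children arbitrarily.

We have $W(C)=0$ for each root $C$, and $W(D)\le W(C)$ for the first child $D$ of $C$.
The pairs inside any other child $D$ have total value at most $W(C)/2$ at $C$.
When we pass to $D$, the value $x$ of a marked pair changes to $3x/2+1/2$, and the other values stay the same.
Hence,
\[W(D)\le\frac34\,W(C)+\frac M2.\]
By induction, $W(C)\le 2M$ for every node $C$, and so $n_C(e,u)\le\log_{3/2}(2M+1)=O(\log k)$.
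The lemma now follows from Lemma~\ref{lm:branch}.
\end{proof}

\subsection{Upper bound}

Fix the orders given by Lemma~\ref{lm:order}.
The $i$-th \emph{layer} consists of the vertices $v$ of $G$ with $3ki\le\ell(v)<3k(i+1)$.
Each edge of $G$ joins vertices in the same layer or in consecutive layers.

We will contract the vertices inside each node to about $k/d$ parts per layer, each with about $d$ outgoing edges.
A vertex of large degree can have neighbors inside many nodes,
and we need to ensure that it has red neighbors in few of them.
This leads to the following definition.
Let $D$ be a node and $v$ a vertex of $G$ not in $I(D)$, and
let $D^v$ be the ancestor of $D$ closest to the root such that $v\not\in I(D^v)$.
The vertex $v$ is \emph{exposed} to $D$
if some edge enters $D^v$ at a vertex of $I(D)$ that lies in the layer of $v$ or in a layer next to it.
Otherwise, $v$ is \emph{hidden} from $D$.
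A vertex hidden from $D$ is also hidden from the children of $D$.

The next lemma shows that we can afford to keep track of the adjacencies to all hidden vertices.

\begin{lemma}
\label{lm:hidden}
For each node $D$ and each layer,
only $O(1)$ vertices hidden from $D$ are adjacent in $G$ to a vertex of $I(D)$ in this layer.
\end{lemma}

\begin{proof}
Among these vertices, choose $v$ such that $D^v$ is farthest from the root.
Let $v'$ be any of these vertices, and let $u$ be its neighbor in $I(D)$ in the given layer.
The choice of $v$ implies that $v'\not\in I(D^v)$.
The edge $uv'$ does not enter $D^v$ at $u$, since $v$ is hidden from $D$.
Hence, $v'\in\partial D^v$, and the bound follows from Lemma~\ref{lm:enter}.
\end{proof}

For a node $C$, let $\mathcal A(C)$ consist of $C$ and of all earlier siblings of the ancestors of $C$.
These are the nodes that will contain contracted vertices while $C$ is being processed.

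\begin{lemma}
\label{lm:active}
For each node $C$ and each vertex $v$ of $G$,
there are only $O(\log k)$ nodes $D\in\mathcal A(C)$ such that
$v$ is adjacent in $G$ to a vertex of $I(D)$ and $v$ is not hidden from $D$.
\end{lemma}

\begin{proof}
Let $C_0,\ldots,C_p=C$ be the ancestors of $C$, listed from the root.
A node \emph{hangs at $i$} if it is a child of $C_i$ that precedes $C_{i+1}$.
Each node of $\mathcal A(C)$ other than $C$ hangs at some index, and at most two nodes hang at the same index.
Let $j\in\{0,\ldots,p+1\}$ be such that $v\in I(C_i)$ if and only if $i<j$.
We disregard $C$ and the nodes hanging at $j-1$; none of the remaining nodes of $\mathcal A(C)$ has $v$ inside.

First consider the indices $i<j-1$ such that a node hanging at $i$ has a neighbor of $v$ inside.
Let $i_0$ be the smallest of them, and let $v'$ be such a neighbor for $i_0$.
For every other index $i$ under consideration,
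the vertex $v'$ is not in $I(C_i)\cup\partial C_i$, and so the edge $vv'$ enters $C_i$ at $v$.
In addition, $C_i$ branches at $v$, and $v$ is inside $C_{i+1}$, which is not the first child of $C_i$.
By Lemma~\ref{lm:order}, there are $O(\log k)$ such indices.

Next consider the nodes $D$ hanging at indices $i\ge j$.
They all satisfy $D^v=C_j$.
Let $U$ be the set of the vertices in the layer of $v$ and the layers next to it at which some edge enters $C_j$.
If $v$ is exposed to $D$, then $I(D)$ meets $U$.
By Lemma~\ref{lm:enter}, $U$ is a union of $O(1)$ sets of diameter at most $7k$.
Fix one such set $U'$, and
consider the indices $i\ge j$ such that a node hanging at $i$ has a vertex of $U'$ inside.
Let $i_1$ be the largest of them, let $u\in U'$ be such a vertex for $i_1$, and let $e$ be an edge that enters $C_j$ at $u$.
For every other index $i$ under consideration,
$e$ enters $C_i$ at $u$, the node $C_i$ branches at $u$, and $u$ is inside $C_{i+1}$, which is not the first child of $C_i$.
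Lemma~\ref{lm:order} again implies that there are $O(\log k)$ such indices.
\end{proof}

We can now describe the sequence of contractions.

\begin{lemma}
\label{lm:upper}
The twin-width of $G$ is $O(\sqrt{k(g+\log k)})$.
\end{lemma}

\begin{proof}
Set $d=\lceil\sqrt{k(g+\log k)}\rceil$ and $s=k/d+1$.
Note that both $s\log k$ and $(g+1)k/d$ are $O(d)$.
Until the final stage, we only contract parts contained in the same layer.
The trees of the forest are treated one after another.
Within a tree, we \emph{process} a node after the subtrees of its children have been processed in the chosen order.
When a tree is finished, its parts are moved to a collection that we call the \emph{pool}.

\medskip\noindent\emph{Processing a node.}
For a set $P\subseteq I(C)\cap V(G)$,
let $w_C(P)$ be the number of pairs $(e,u)$ such that $u\in P$ and $e$ enters $C$ at $u$.
After $C$ has been processed, $I(C)\cap V(G)$ will be a union of parts such that
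\begin{itemize}
\item[(a)] each layer contains $O(s)$ of these parts,
\item[(b)] each non-trivial part $P$ among them satisfies $w_C(P)\le d$, and
\item[(c)] each vertex hidden from $C$ is adjacent to all or to none of the vertices of each of these parts.
\end{itemize}
Just before $C$ is processed,
the parts inside $C$ are the parts inside its children and the trivial parts contained in $Y(C)$.
There are $O(s)$ of them in each layer by Lemma~\ref{lm:enter}.
They satisfy (b) and (c),
since an edge entering $C$ at a vertex inside a child also enters that child, and
a vertex hidden from $C$ is hidden from its children.

We keep contracting pairs of parts inside $C$ in the same layer as long as (b) and (c) can be preserved.
By Lemma~\ref{lm:hidden},
the parts in a layer fall into $O(1)$ classes according to their neighbors among the vertices hidden from $C$.
At the end, each class contains at most one part $P$ with $w_C(P)\le d/2$.
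The sum of $w_C(P)$ over the parts in a layer is $O(k)$ by Lemma~\ref{lm:enter}.
Hence, (a) holds with a constant that does not depend on the constants for the children.
We also note that
\begin{equation}
\label{eq:out}
\mbox{a part $P$ inside $C$ is adjacent to at most $w_C(P)+O(1)$ vertices outside $I(C)$,}
\end{equation}
since the neighbors not reached through an entering edge lie in $\partial C$ and in three consecutive layers.

\medskip\noindent\emph{The pool.}
When a root $C$ has been processed, we move each part inside $C$ to the pool, and
we define its \emph{weight} to be the number of vertices outside $I(C)$ adjacent to it in $G$.
When all trees are finished, we move the vertices of $Z\cap V(G)$ to the pool one at a time;
the weight of such a vertex is the number of its neighbors in $G$ that belong to $Z$.
After each addition,
we contract pairs of parts of the pool that are in the same layer and have total weight at most $d$
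as long as possible, adding up their weights.
Each part of the pool is adjacent to no more vertices outside the pool than its weight.
By (b) and \eqref{eq:out}, each non-trivial part of the pool has weight at most $d+O(1)$.

We claim that the total weight ever added to a layer is $O((g+1)k)$.
Each of the $O(g+1)$ roots contributes $O(k+s)=O(k)$ by (a), \eqref{eq:out} and Lemma~\ref{lm:enter}.
It remains to count the edges $e$ of $G$ with both ends in $Z$ and an end in the given layer.
By ($*$) and Lemma~\ref{lm:roots}, there are $O((g+1)k)$ such edges for which $P_e$ has an inner vertex in $Z$.
For any other such edge, the inner vertices of $P_e$ are inside a single root $C$, and so both ends of $e$ are in $\partial C$.
There are $O(1)$ such edges for each root, and the claim follows.
Therefore, the pool always has $O((g+1)k/d+s)=O(d)$ parts in each layer.

\medskip\noindent\emph{Red degrees.}
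Consider a moment when a node $C$ is being processed.
Each non-trivial part is in the pool or inside a node $D\in\mathcal A(C)$.
Each such node $D$ satisfies (b) and (c) and has $O(s)$ parts in each layer.
A non-trivial part inside $D$ has $O(s)$ red neighbors inside $D$, and
it has at most $d+O(1)$ other red neighbors by \eqref{eq:out}.
A non-trivial part of the pool has $O(d)$ red neighbors in the pool and at most $d+O(1)$ other red neighbors.
Finally, all red neighbors of a trivial part $\{v\}$ are non-trivial, and $O(d)$ of them are in the pool.
By (c) and Lemma~\ref{lm:active}, the others are inside $O(\log k)$ nodes of $\mathcal A(C)$,
so there are $O(s\log k)=O(d)$ of them.
While parts of the pool are being contracted, all non-trivial parts are in the pool, and the same bounds apply.

Eventually, all vertices are in the pool, and each layer consists of $O(d)$ parts.
In the final stage, we contract each layer to a single part and then contract the layers in their natural order.
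All red degrees remain $O(d)$.
\end{proof}

\subsection{Lower bound}

Let $q$ be a sufficiently large prime and set $a=\lceil 60\ln q\rceil$.
Let $F$ be a graph with maximum degree at most four and with at most $q/a$ vertices.
The graph $G(F,q)$ is obtained as follows:
\begin{itemize}
\item for each vertex $p$ of $F$, take a copy $B_p$ of $\mathbb F_q^2$,
\item for each edge $pp'$ of $F$, join $(x,y)\in B_p$ to $(x',y')\in B_{p'}$ whenever $y+y'=xx'$, and
\item add a set $A$ of $a$ vertices and some edges between $A$ and $B=\bigcup_p B_p$.
\end{itemize}
If $pp'$ is an edge of $F$, then each vertex of $B_p$ has exactly $q$ neighbors in $B_{p'}$, and
any two vertices of $B_p$ have at most one common neighbor in $B_{p'}$.
Say that a vertex \emph{distinguishes} two vertices if it is adjacent to exactly one of them.
We choose the edges between $A$ and $B$ so that
\begin{itemize}
\item[(A1)] any two vertices of $B$ are distinguished by at least $a/4$ vertices of $A$, and
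\item[(A2)] any vertex of $A$ and any other vertex are distinguished by at least $q^2/3$ vertices of each set $B_p$.
\end{itemize}
To see that this is possible, include each edge independently with probability $1/2$.
By Hoeffding's inequality,
each of the at most $q^6$ conditions in (A1) fails with probability at most $e^{-a/8}\le q^{-7}$, and
each of the polynomially many conditions in (A2) fails with probability at most $e^{-q^2/18}$.

We first check that these graphs can be drawn with few crossings on each edge.

\begin{lemma}
\label{lm:draw}
The graph $G(F,q)$ is $(2|E(F)|,9q^3)$-planar.
If $F$ is a tree, then $G(F,q)$ is $9q^3$-planar.
\end{lemma}

\begin{proof}
View the sphere as two discs glued along a circle.
Place the vertices of $B$ on the circle so that the sets $B_p$ occupy disjoint arcs.
Place $A$ in the first disc, and draw the edges incident with $A$ there as straight segments in general position.
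There are at most $a|B|\le q^3$ such edges, and they will cross no other edges.

If $F$ is a tree, we order the arcs as in an outerplanar drawing of $F$ and
draw the remaining edges as chords of the second disc.
An edge between $B_p$ and $B_{p'}$ can then cross only edges with an end in $B_p\cup B_{p'}$, and
there are at most $7q^3$ of those.

In general, we attach to the second disc one handle for each edge $pp'$ of $F$,
with its ends next to the arcs of $B_p$ and $B_{p'}$, and
we lead the $q^3$ edges between $B_p$ and $B_{p'}$ through it.
This can be done so that any two edges cross at most once near each arc and at most once on a handle.
Each edge then has at most $4q^3+q^3+4q^3$ crossings.
\end{proof}

The next lemma relates the twin-width of $G(F,q)$ to the cutwidth of $F$.
The role of the set $A$ is to limit the total number of non-trivial parts.

\begin{lemma}
\label{lm:lower}
If $F$ has cutwidth $w\ge 8$, then the twin-width of $G(F,q)$ is at least $\sqrt{wq^3}/40$.
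\end{lemma}

\begin{proof}
Fix a sequence of contractions that witnesses the twin-width $d$ of $G(F,q)$.
Since $w\le|E(F)|\le q$, we may assume that $d\le q^2/40$.
We only consider the partitions that precede the first contraction involving a vertex of $A$.
A vertex $p$ of $F$ is \emph{advanced} in such a partition
if at least $q^2/4$ vertices of $B_p$ are in non-trivial parts.

No vertex of $F$ is advanced at the start.
The first contraction involving $A$ puts a vertex of $A$ into the same part as another vertex.
Just before it, at most $d+1$ of the vertices distinguishing these two vertices form trivial parts.
By (A2), all vertices of $F$ are advanced at that point.
Order the vertices of $F$ by the time when they become advanced, and
note that a single contraction makes at most two of them advanced.
It follows that there is a partition in which at least $w-4\ge w/2$ edges of $F$ have exactly one advanced end.
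In this partition, at least $w/8$ vertices of $F$ are not advanced and have an advanced neighbor.
We fix this partition for the rest of the proof.

A \emph{contact} is a pair $(P,u)$ such that
$P$ is a non-trivial part, $u\in B$ forms a trivial part, and $u$ has a neighbor in $P$.
By (A1), each non-trivial part has at least $a/4$ red neighbors in $A$, so there are at most $4d$ non-trivial parts.
A non-trivial part $P$ is in at most $d+4q$ contacts,
since at most $4q$ vertices of $B$ are adjacent to all vertices of $P$.
Hence, there are at most $4d(d+4q)$ contacts.

Let $pp'$ be an edge of $F$ such that $p$ is advanced and $p'$ is not.
We show that there are at least $q^3/20$ contacts $(P,u)$ with $u\in B_{p'}$.
Let $U$ be the set of the vertices of $B_{p'}$ that form trivial parts, so $|U|\ge 3q^2/4$.
Let $f$ be the number of neighbors in $U$ of a uniformly random vertex of $B_p$.
The mean of $f$ is $|U|/q\ge 3q/4$.
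As two vertices of $U$ have at most one common neighbor in $B_p$, the mean of $f(f-1)$ is at most $|U|^2/q^2$.
So, the variance of $f$ is at most $|U|/q\le q$.
By Chebyshev's inequality, all but at most $16q$ vertices of $B_p$ have at least $q/2$ neighbors in $U$;
we call such vertices \emph{typical}.
At least $q^2/4-16q\ge q^2/5$ typical vertices are in non-trivial parts.

Any $j\le q/2$ typical vertices together have at least $jq/2-\binom j2\ge jq/4$ neighbors in $U$.
A part with more than $q/2$ typical vertices would thus be in at least $q^2/10>d+4q$ contacts, which is impossible.
Summing over the non-trivial parts, we obtain at least $(q^2/5)(q/4)=q^3/20$ contacts $(P,u)$ with $u\in U$.

We conclude that
\[4d(d+4q)\ge\frac w8\cdot\frac{q^3}{20}.\]
Since $q$ is large, this forces $d\ge 4q$.
Hence, $8d^2\ge wq^3/160$, and the lemma follows.
\end{proof}

It remains to choose the graph $F$ and to combine the two bounds.

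\begin{theorem}
\label{thm:main}
There are constants $c_1,c_2>0$ such that the following holds for all integers $k\ge 2$ and $g\ge 0$.
Every $(g,k)$-planar graph has twin-width at most $c_2\sqrt{k(g+\log k)}$, and
if $g\le k^{1/4}$, then some $(g,k)$-planar graph has twin-width at least $c_1\sqrt{k(g+\log k)}$.
In particular, the maximum twin-width of a $k$-planar graph is $\Theta(\sqrt{k\log k})$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lm:upper}.
For the lower bound, we may assume that $k$ is large,
since the path with four vertices has twin-width one and we can decrease $c_1$.
Choose a prime $q$ such that $k/72\le 9q^3\le k/8$ or $k/8<9q^3\le k$; it exists by Bertrand's postulate.
By Lemmas~\ref{lm:draw} and~\ref{lm:lower},
it is enough to find a graph $F$ with maximum degree at most four, at most $q/a$ vertices and cutwidth $\Omega(g+\log k)$
that is a tree or has at most $g/2$ edges.

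If $g\le\log k$, let $F$ be the complete ternary tree of height $h=\lfloor(\log_3q)/2\rfloor$.
It has at most $2\sqrt q\le q/a$ vertices, and we recall why its cutwidth is at least $h$.
This is clear for $h=1$.
For $h>1$, fix an order of the vertices.
For each of the three subtrees below the root, induction gives an initial segment that cuts at least $h-1$ of its edges.
The middle one of these three segments contains a vertex of one of the other two subtrees and
misses a vertex of the remaining one.
So, it also cuts an edge of the path between these two vertices, which gives $h$ edges in total.

If $g>\log k$, let $F$ be a cubic expander with $2\lfloor g/6\rfloor$ vertices, see~\cite{Bol88}.
It has at most $g/2$ edges and cutwidth $\Omega(g)$, and
the number of its vertices is at most $k^{1/4}\le q/a$.
\end{proof}

We do not know the exact order of the maximum when $g>k^{1/4}$, but the remaining gap is small.
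For fixed $k$, the upper bound is tight by~\cite{KraPS23}.
In general, Dujmovi\'c, Eppstein and Wood~\cite{DujEW17} showed that
every graph with $m$ edges can be drawn on a surface of genus $g\ge 2$ with $O(m\log^2g/g)$ crossings on each edge.
Applied to $n$-vertex graphs with twin-width $\Omega(n)$~\cite{AhnHKO22},
this gives the lower bound $\Omega(\sqrt{gk}/\log g)$.
So, the upper bound in Theorem~\ref{thm:main} is always within a factor of $O(\log(g+2))$ of the truth.

\begin{thebibliography}{10}

\bibitem{AhnHKO22}
J.~Ahn, K.~Hendrey, D.~Kim and S.~Oum: \emph{Bounds for the twin-width of graphs},
SIAM Journal on Discrete Mathematics \textbf{36} (2022), 2352--2366.

\bibitem{BekLHK22}
M.~A. Bekos, G.~Da Lozzo, P.~Hlin\v{e}n\'y and M.~Kaufmann: \emph{Graph product structure for $h$-framed graphs} (2022),
arXiv:2204.11495.

\bibitem{Bol88}
B.~Bollob\'as: \emph{The isoperimetric number of random regular graphs},
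European Journal of Combinatorics \textbf{9} (1988), 241--244.

\bibitem{BonD23}
\'E.~Bonnet and H.~D\'epr\'es: \emph{Twin-width can be exponential in treewidth},
Journal of Combinatorial Theory, Series B \textbf{161} (2023), 1--14.

\bibitem{BonKTW22}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant: \emph{Twin-width I: Tractable FO model checking},
Journal of the ACM \textbf{69} (2022), article no. 3.

\bibitem{BonKW22}
\'E.~Bonnet, O.~Kwon and D.~R. Wood: \emph{Reduced bandwidth: a qualitative strengthening of twin-width in minor-closed classes (and beyond)},
Journal of Combinatorial Theory, Series B \textbf{178} (2026), 27--66.

\bibitem{DisHSW24}
M.~Distel, R.~Hickingbotham, M.~T. Seweryn and D.~R. Wood: \emph{Powers of planar graphs, product structure, and blocking partitions},
Innovations in Graph Theory \textbf{1} (2024), 39--86.

\bibitem{DujEW17}
V.~Dujmovi\'c, D.~Eppstein and D.~R. Wood: \emph{Structure of graphs with locally restricted crossings},
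SIAM Journal on Discrete Mathematics \textbf{31} (2017), 805--824.

\bibitem{DujJMMUW20}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R. Wood: \emph{Planar graphs have bounded queue-number},
Journal of the ACM \textbf{67} (2020), article no. 22.

\bibitem{Epp03}
D.~Eppstein: \emph{Dynamic generators of topologically embedded graphs},
Proceedings of the 14th Annual ACM-SIAM Symposium on Discrete Algorithms (SODA) (2003), 599--608.

\bibitem{Hli22}
P.~Hlin\v{e}n\'y: \emph{Twin-width of planar graphs is at most 9, and at most 6 when bipartite planar} (2022),
arXiv:2205.05378.

\bibitem{HliJ22}
P.~Hlin\v{e}n\'y and J.~Jedelsk\'y: \emph{Twin-width of planar graphs is at most 8, and some related bounds} (2022),
arXiv:2210.08620.

\bibitem{JacP22}
H.~Jacob and M.~Pilipczuk: \emph{Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs} (2022),
arXiv:2201.09749.

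\bibitem{KraL22}
D.~Kr\'al' and A.~Lamaison: \emph{Planar graph with twin-width seven} (2022),
arXiv:2209.11537.

\bibitem{KraPS23}
D.~Kr\'al', K.~Pek\'arkov\'a and K.~\v{S}torgel: \emph{Twin-width of graphs on surfaces} (2023),
arXiv:2307.05811.

\bibitem{LitW94}
N.~Littlestone and M.~K. Warmuth: \emph{The weighted majority algorithm},
Information and Computation \textbf{108} (1994), 212--261.

\bibitem{PilS21}
M.~Pilipczuk and S.~Siebertz: \emph{Polynomial bounds for centered colorings on proper minor-closed graph classes},
Journal of Combinatorial Theory, Series B \textbf{151} (2021), 111--147.

\end{thebibliography}

\end{document}
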